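\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}
\usepackage{geometry}

\title{Independence of gaps in sampling from a random discrete distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\GEM}{\mathsf{GEM}}
\newcommand{\RAM}{\mathsf{RAM}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pbul}{P_{\bullet}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Pitman and Yakubovich proved that the gaps between order statistics of a $\GEM(0,\theta)$ sample are independent. They conjectured that no other random discrete distribution with positive frequencies has this property for all large sample sizes $n$. We prove a sharp quantitative form of this conjecture. For every other such distribution, the law of the gaps, and even the law of the indicators of ties, is at total variation distance at least a constant times $1/n$ from every product measure, for all large $n$. The order $1/n$ is attained. More generally, we find all infinite exchangeable sequences of real random variables for which the distance of the gaps from independence is $o(1/n)$ along a subsequence. Up to a random shift, either the sequence is a subordinator or its negative sampled at exponential times, and the distance is $0$, or it is a compound Poisson process sampled at two-sided exponential times, and the distance is of exact order $1/n^2$.
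\end{abstract}

\tableofcontents

\section{Introduction}

Let $X_1,X_2,\ldots$ be real random variables, and write $X_{1:n}\le\cdots\le X_{n:n}$ for the first $n$ of them in increasing order. Numbered from the top down, the \emph{inner gaps} of this sample are
\[
G_{i:n}:=X_{n+1-i:n}-X_{n-i:n}\qquad(1\le i<n).
\]
When the variables have a specified lower bound $m_0$, there is one more gap, $G_{n:n}:=X_{1:n}-m_0$. The classical example of independent gaps is due to Sukhatme \cite{Suk} and R\'enyi \cite{Ren}. For a sample $\eps_1,\ldots,\eps_n$ of i.i.d.\ standard exponential variables, with $m_0=0$,
\begin{equation}\label{renyi}
\text{the $G_{i:n}$, $1\le i\le n$, are independent, and $G_{i:n}$ is distributed like $\eps_1/i$.}
\end{equation}
For i.i.d.\ sampling from a density, independence of the minimum and the range of a sample of size $2$ already forces a shifted exponential law; see Ferguson \cite{Fer}.

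This article concerns the corresponding question for exchangeable sequences. The motivating case is sampling from a random discrete distribution $\Pbul=(P_1,P_2,\ldots)$ on the positive integers, with $m_0=1$ and
\begin{equation}\label{proper}
P_j>0\ \text{ for all } j,\qquad \sum_j P_j=1\qquad\text{almost surely.}
\end{equation}
Such a distribution can be written as $P_j=H_j\prod_{i<j}(1-H_i)$. It is called a \emph{residual allocation model} ($\RAM$) if the factors $H_i$ are independent, and it is $\GEM(0,\theta)$ if they are i.i.d.\ beta$(1,\theta)$. The main theorem of Pitman and Yakubovich \cite[Theorem 1.1]{PY} states that in sampling from $\GEM(0,\theta)$
\begin{equation}\label{gem}
\text{the $G_{i:n}$, $1\le i\le n$, are independent geometric variables with means $\theta/i$.}
\end{equation}
They showed that no other $\RAM$ with i.i.d.\ factors has independent gaps for all large $n$ \cite[Corollary 1.2]{PY}, and conjectured that the same is true among all $\Pbul$ subject to \eqref{proper}. Their sequel \cite{PY2} gives further characterizations, including one by independence of the limiting gaps, again within the class of $\RAM$s with i.i.d.\ factors. We know of no converse to \eqref{gem} for general $\Pbul$ in the literature.

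To state a quantitative converse, let $\dtv(\mu,\nu):=\sup_A|\mu(A)-\nu(A)|$, and define
\begin{itemize}
\item $\delta_n$, the distance in $\dtv$ from the law of $(G_{i:n},1\le i<n)$ to the set of product probability measures on $[0,\infty)^{n-1}$;
\item $\delta_n^\circ$, the distance in $\dtv$ from the law of $(\ind(G_{i:n}>0),1\le i<n)$ to the set of product probability measures on $\{0,1\}^{n-1}$.
\end{itemize}
Thus $\delta_n^\circ\le\delta_n$, and both vanish if the inner gaps are independent. We write $a_n\asymp b_n$ if $a_n/b_n$ lies between two positive constants for all large $n$.

\begin{theorem}\label{thm:gem}
In sampling from any random discrete distribution $\Pbul$ subject to \eqref{proper}, either $\Pbul$ is $\GEM(0,\theta)$ for some $0<\theta<\infty$, so that \eqref{gem} holds for every $n$, or
\[
\liminf_{n\to\infty}\,n\,\delta_n^\circ>0 .
\]
The order $1/n$ cannot be improved. If the $H_i$ are i.i.d.\ beta$(1,\theta)$, then the $\RAM$ with factors $(1+H_1)/2,H_2,H_3,\ldots$ has $\delta_n^\circ\asymp\delta_n\asymp1/n$.
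\end{theorem}

In particular the conjecture is true, under a weaker hypothesis than was proposed:

\begin{corollary}\label{crl:conj}
Let $\Pbul$ satisfy \eqref{proper}. If the inner gaps, or just the indicators $\ind(G_{i:n}>0)$ for $1\le i<n$, are independent for infinitely many $n$, then $\Pbul$ is $\GEM(0,\theta)$ for some $\theta>0$.
\end{corollary}

We show in Section \ref{sec:finite} that no finite set of sample sizes is enough for this conclusion. Nor is $m$-wise independence of the gaps for a fixed $m$, even if it is assumed for all $n$.

Theorem \ref{thm:gem} is one case of a general picture. By a \emph{subordinator} we mean a non-decreasing right-continuous process $(S(t),t\in\mathbb R)$ with stationary independent increments and $S(0)=0$, possibly identically zero. Its Laplace exponent $\Phi$ is defined by $\BE e^{-\lambda S(t)}=e^{-t\Phi(\lambda)}$ for $t\ge0$. For $0\le c\le1$ let $\xi_1,\xi_2,\ldots$ be i.i.d.\ with the two-sided exponential density
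\[
e^{x/c}\quad(x<0),\qquad\qquad e^{-x/(1-c)}\quad(x>0).
\]
This means that $\xi_i$ is standard exponential if $c=0$, and that $-\xi_i$ is standard exponential if $c=1$. Consider the exchangeable sequence
\begin{equation}\label{model}
X_i=Y+S(\xi_i)\qquad(i=1,2,\ldots),
\end{equation}
where $Y$ is a real random variable, which may depend on $S$, and the pair $(Y,S)$ is independent of the $\xi_i$. For $c=0$, the choice $Y=0$, $S(t)=t$ gives the exponential sample in \eqref{renyi}. By Ignatov's construction \cite{Ign}, the choice $c=0$, $Y=1$, with $S$ a Poisson process of rate $\theta$, gives a $\GEM(0,\theta)$ sample. That is how \eqref{gem} was derived in \cite{PY}.

\begin{theorem}\label{thm:real}
Every infinite exchangeable sequence of real random variables falls under exactly one of the following cases.
\begin{itemize}
\item[\upshape(a)] It is distributed like \eqref{model} with $c\in\{0,1\}$. Then the inner gaps are independent for every $n$.
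\item[\upshape(b)] It is distributed like \eqref{model} with $0<c<1$ and $S$ a non-zero compound Poisson subordinator. Then $\delta_n\asymp n^{-2}$.
\item[\upshape(c)] $\liminf_n n\,\delta_n>0$.
\end{itemize}
\end{theorem}

Including the gap below the minimum gives a common extension of \eqref{renyi} and \eqref{gem}, together with its converse.

\begin{corollary}\label{crl:min}
For an infinite exchangeable sequence with $X_i\ge m_0$, the gaps $G_{i:n}$, $1\le i\le n$, are independent for infinitely many $n$ if and only if the sequence is distributed like $(Y+S(\eps_i),i\ge1)$, where the random variable $Y\ge m_0$, the subordinator $S$ and the sequence $(\eps_i)$ are mutually independent. The gaps are then independent for all $n$, with
\[
\BE e^{-\lambda G_{i:n}}=\frac{i}{i+\Phi(\lambda)}\qquad(1\le i<n).
\]
\end{corollary}

Taking $Y=1$ and $S$ compound Poisson with integer jumps shows that the assumption $P_j>0$ cannot be removed from Theorem \ref{thm:gem}.

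There is a parallel classification in terms of ties alone, Theorem \ref{thm:comp} below, which applies to all composition structures in the sense of Gnedin \cite{Gne}. Two earlier characterizations of the Ewens sampling formula are close to it in spirit. Young \cite{You} treated compositions encoded by the initial segments of a single sequence of independent Bernoulli variables; see the account in \cite[Section 1]{GP}. Nacu \cite{Nac} treated exchangeable partitions for which the indicators of new blocks, in order of appearance, are independent. In both settings the independence is exact and the Bernoulli parameters do not depend on $n$. Here the parameters may depend on $n$, and independence is assumed only approximately, along an arbitrarily sparse sequence of sample sizes.

The proof of \cite[Corollary 1.2]{PY} lets $n\to\infty$ to show that an underlying point process is Poisson, and then uses the renewal property of a $\RAM$ with i.i.d.\ factors to see that it is homogeneous. Our argument starts from a similar limit, but obtains homogeneity from the term of order $1/n$. As shown in Section \ref{sec:two}, that term is a product of two factors, and the vanishing of either factor is a differential equation.

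\section{Quantile processes associated with exchangeable sequences}\label{sec:quant}

By de Finetti's theorem, an exchangeable sequence is conditionally i.i.d.\ given a random distribution function $F$. Let $Q(u):=\inf\{x:F(x)>u\}$ for $0<u<1$. Since all our statements concern distributions, we may suppose that
\[
X_i=Q(U_i),\qquad\text{hence}\qquad X_{j:n}=Q(U_{j:n}),
\]
for i.i.d.\ uniform$(0,1)$ variables $U_i$ independent of $Q$. In sampling from $\Pbul$, the process $Q(u)-1$ counts the \emph{bars} $F_j:=P_1+\cdots+P_j$ in $(0,u]$. For $\GEM(0,\theta)$ the bars form a Poisson process with intensity $\theta\,du/(1-u)$ \cite{Ign}.

Let $D$ be the set of $u\in(0,1)$ which almost surely are neither a jump time of $Q$ nor an endpoint of a non-degenerate maximal interval of constancy of $Q$. Each path has only countably many such exceptional points, so $D$ has Lebesgue measure $1$ by Fubini's theorem. Note that
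\begin{equation}\label{lln}
X_{\lceil un\rceil:n}\to Q(u)\quad\text{almost surely}\qquad(u\in D).
\end{equation}

For $x\ge0$ put $e_\lambda(x):=e^{-\lambda x}$ if $0<\lambda<\infty$, and $e_\infty(x):=\ind(x=0)$. For $0<\lambda\le\infty$ define the \emph{two-point function}
\[
k_\lambda(u,v):=\BE\, e_\lambda\bigl(Q(v)-Q(u)\bigr)\qquad(0<u<v<1),
\]
and its sample version
\begin{equation}\label{Kdef}
K_n(i,j):=\BE\, e_\lambda(X_{j:n}-X_{i:n})=\BE\, k_\lambda(U_{i:n},U_{j:n})\qquad(1\le i<j\le n).
\end{equation}
The function $k_\lambda$ is non-decreasing in $u$ and non-increasing in $v$. So if it agrees almost everywhere on an open set with a continuous function, then it agrees with that function everywhere on the set. By dominated convergence, $k_\lambda$ is continuous at each point $(u,v)$ with $u<v$ in $D$. Let
\[
\Delta_n(\lambda):=\max_{1\le i<j<l\le n}\bigl|K_n(i,l)-K_n(i,j)K_n(j,l)\bigr|.
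\]
Each $K_n(i,j)$ is the expectation of a $[0,1]$-valued function of the inner gaps, and of their indicators if $\lambda=\infty$. Under a product measure the corresponding differences would vanish. Hence
\begin{equation}\label{defect}
\Delta_n(\lambda)\le3\delta_n\quad(0<\lambda<\infty),\qquad\qquad\Delta_n(\infty)\le3\delta_n^\circ.
\end{equation}

When the gaps are nearly independent, the two-point functions determine their laws:

\begin{lemma}\label{lem:compare}
Suppose two exchangeable sequences have the same $k_\lambda$ for all $0<\lambda<\infty$, and both satisfy $n\delta_n\to0$ along a common subsequence. Then their inner gaps have the same joint law for every sample size. The same holds for the indicators of inner gaps, with $k_\infty$ and $\delta_n^\circ$ in place of $k_\lambda$ and $\delta_n$.
\end{lemma}

\begin{proof}
If a law on an $(n-1)$-fold product space is within $\delta$ of a product measure, then each of its marginals is within $\delta$ of the corresponding factor. So the law is within $n\delta$ of the product of its own marginals. By \eqref{Kdef} with $j=i+1$, the marginal laws of the inner gaps are the same for both sequences. Therefore the distance between the two joint laws at size $n$ tends to $0$ along the subsequence.

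For $m<n$, the inner gaps of a sample of size $m$ are distributed like the differences between $m$ of the $n$ order statistics, chosen uniformly at random. This applies the same Markov kernel to both laws, so cannot increase their distance. The two laws at size $m$ are therefore equal. The argument for indicators is identical.
\end{proof}

We turn to the models \eqref{model}. There $\xi_i$ can be realized as $\zeta_c(U_i)$, where
\[
\zeta_c(u):=\int_c^u w_c(t)\,dt,\qquad w_c(t):=\max\Bigl(\frac ct,\frac{1-c}{1-t}\Bigr).
\]
Thus $Q=Y+S\circ\zeta_c$, and for finite $\lambda$
\begin{equation}\label{kmodel}
k_\lambda(u,v)=\exp\bigl\{-\Phi(\lambda)\,(\zeta_c(v)-\zeta_c(u))\bigr\}.
\end{equation}
If $S$ is compound Poisson, this holds also for $\lambda=\infty$, with $\Phi(\infty)$ the rate of jumps. For $c\in\{0,1\}$ the inner gaps are increments of $S$ over disjoint intervals, whose lengths are independent by \eqref{renyi}. So these gaps are independent, just as in the proof of \eqref{gem} in \cite{PY}.

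For $0<c<1$ it is useful to allow two arbitrary slopes $a,b\ge0$, and put
\begin{equation}\label{zeta}
\zeta(u):=a\log\frac uc\quad(u\le c),\qquad\qquad\zeta(u):=b\log\frac{1-c}{1-u}\quad(u\ge c).
\end{equation}
So $\zeta=\tau\zeta_c$ when $a/c=b/(1-c)=\tau$.

\begin{lemma}\label{lem:cond}
Let $X_i=S(\zeta(U_i))$ for a subordinator $S$ and $\zeta$ as in \eqref{zeta}, and let $B:=\#\{i\le n:U_i<c\}$. Given $B$, the gaps $X_{l+1:n}-X_{l:n}$, $1\le l<n$, are independent, and the $l$th is distributed like $S(T_l)$, where
\[
T_l:=\frac{a\,\eps}{l}\,\ind(l\le B)+\frac{b\,\eps'}{n-l}\,\ind(l\ge B)
\]
for standard exponential variables $\eps,\eps'$ independent of each other and of $(S,B)$.
\end{lemma}

\begin{proof}
Given $B$, the variables $\log(c/U_i)$ for $U_i<c$, and $\log((1-c)/(1-U_i))$ for $U_i>c$, form two independent exponential samples of sizes $B$ and $n-B$. By \eqref{renyi}, the differences $\zeta(U_{l+1:n})-\zeta(U_{l:n})$ are conditionally independent, with the laws of the $T_l$. The claim follows because $S$ has stationary independent increments.
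\end{proof}

So the law of the gaps is a mixture of product measures. The distance of such a mixture from a product is of second order in the fluctuations of the factors:

\begin{lemma}\label{lem:mix}
Let $\nu_1,\ldots,\nu_m$ be random probability measures with finitely many possible values, let $\pi_1,\ldots,\pi_m$ be fixed probability measures, and let $T:=\sum_l\dtv(\nu_l,\pi_l)$. Then
\[
\dtv\Bigl(\BE\bigotimes_l\nu_l,\ \bigotimes_l\BE\nu_l\Bigr)\le4\,\BE T^2 .
\]
\end{lemma}

\begin{proof}
Put $\bar\nu_l:=\BE\nu_l$ and $d_l:=\|\nu_l-\bar\nu_l\|$, where $\|\cdot\|$ is the variation norm, so $\|\mu-\nu\|=2\dtv(\mu,\nu)$. Then
\[
\bigotimes_l\nu_l-\bigotimes_l\bar\nu_l=\sum_l\nu_1\otimes\cdots\otimes\nu_{l-1}\otimes(\nu_l-\bar\nu_l)\otimes\bar\nu_{l+1}\otimes\cdots\otimes\bar\nu_m .
\]
In the $l$th term replace $\nu_1,\ldots,\nu_{l-1}$ by their means. This produces a term of expectation zero, with an error of norm at most $d_l\sum_{p<l}d_p$. So the expectation of the left side has norm at most $\frac12\BE(\sum_ld_l)^2$. Since $\sum_ld_l\le2(T+\BE T)$, this is at most $8\,\BE T^2$.
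\end{proof}

\begin{proposition}\label{prp:upper}
In the setting of Lemma \ref{lem:cond}, let $S$ be compound Poisson. Then $\delta_n=O(n^{-1})$. If $a/c=b/(1-c)$, then $\delta_n=O(n^{-2})$.
\end{proposition}

\begin{proof}
Let $\nu_l$ be the conditional law of the $l$th gap given $B$. Let $\pi_l$ be the law of $S(a\eps/l)$ if $l\le cn$, and the law of $S(b\eps/(n-l))$ if $l>cn$. Then $\nu_l=\pi_l$ unless $l$ lies in the closed interval with endpoints $B$ and $cn$. If $\tau$ is the rate of jumps, then $\BP(S(t)\ne S(t'))\le\tau|t-t'|$. Hence
\[
\dtv(\nu_l,\pi_l)\le\tau\Bigl|\frac al-\frac b{n-l}\Bigr|\quad(l\ne B),\qquad\quad\dtv(\nu_l,\pi_l)\le\tau\Bigl(\frac al+\frac b{n-l}\Bigr)\quad(l=B).
\]
Put $W:=B-cn$. The event $|W|>\frac12n\min(c,1-c)$ has exponentially small probability, and $T\le n$ always. Off this event $T\le C(1+|W|)/n$ for a constant $C$, so $\BE T^2=O(n^{-1})$.

If $a/c=b/(1-c)$, then
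\[
\Bigl|\frac al-\frac b{n-l}\Bigr|=\frac ac\,\frac{|cn-l|}{l(n-l)},
\]
so off the same event $T\le C(n^{-1}+W^2n^{-2})$. As $\BE W^4=O(n^2)$, this gives $\BE T^2=O(n^{-2})$. In both cases Lemma \ref{lem:mix} applies.
\end{proof}

\section{The two-point function of a sample with nearly independent gaps}\label{sec:two}

In this section $\lambda\in(0,\infty]$ is fixed, and we write $k=k_\lambda$ and $\Delta_n=\Delta_n(\lambda)$. The aim is to prove the following proposition. No regularity of $Q$ is assumed.

\begin{proposition}\label{prp:key}
Suppose that $\liminf_nn\Delta_n=0$. Then either $k\equiv0$, or there are $0\le\tau<\infty$ and $0\le c\le1$ such that
\begin{equation}\label{kform}
k(u,v)=\exp\bigl\{-\tau(\zeta_c(v)-\zeta_c(u))\bigr\}\qquad(0<u<v<1).
\end{equation}
\end{proposition}

We begin by showing that $k$ has a special form on at least one side of almost every point.

\begin{lemma}\label{lem:dich}
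Suppose that $\liminf_nn\Delta_n=0$. Then
\begin{equation}\label{mult}
k(u,w)=k(u,v)\,k(v,w)\qquad(u<v<w\text{ in }D).
\end{equation}
Moreover, for each $s\in D$ at least one of the following holds:
\begin{itemize}
\item[$(\mathrm Z_s)$] $k(u,v)=0$ for all $u<s<v$;
\item[$(\mathrm L_s)$] for some $a\in[0,\infty)$, $k(u,v)=(u/v)^a$ for all $u<v<s$;
\item[$(\mathrm R_s)$] for some $b\in[0,\infty)$, $k(u,v)=((1-v)/(1-u))^b$ for all $s<u<v$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u<v$ in $D$, continuity of $k$ at $(u,v)$ gives $K_n(\lceil un\rceil,\lceil vn\rceil)\to k(u,v)$. Since $\Delta_n\to0$ along a subsequence, \eqref{mult} follows.

Fix $s\in D$, and put $g(u):=k(u,s)$ for $u<s$ and $f(v):=k(s,v)$ for $v>s$. By \eqref{mult}, $k(u,v)=g(u)f(v)$ almost everywhere on $(0,s)\times(s,1)$. If $g$ or $f$ vanishes almost everywhere, then $(\mathrm Z_s)$ holds. So assume that neither does.

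Let $m:=n-2$. For test functions $\varphi\in C_c^\infty(0,s)$ and $\psi\in C_c^\infty(s,1)$, extended by zero, define
\[
I_n(\varphi,\psi):=\frac1{n(n-1)}\sum_{1\le i<j\le n}\varphi\Bigl(\frac{i-1}m\Bigr)\,\psi\Bigl(\frac{j-2}m\Bigr)\,K_n(i,j).
\]
We evaluate this sum in two ways.

First, for large $n$ every non-zero term has $i<j_n<j$, where $j_n:=\lfloor sn\rfloor$. Replacing $K_n(i,j)$ by $K_n(i,j_n)K_n(j_n,j)$ changes $I_n$ by $O(\Delta_n)$. It turns $I_n$ into the product of a factor depending only on $(n,\varphi)$ and a factor depending only on $(n,\psi)$, both bounded in $n$. So for any two pairs of test functions
\begin{equation}\label{det}
I_n(\varphi,\psi)\,I_n(\varphi_0,\psi_0)-I_n(\varphi,\psi_0)\,I_n(\varphi_0,\psi)=O(\Delta_n).
\end{equation}

Second, let $A_u:=\#\{3\le r\le n:U_r<u\}$. If $U_1=u<v=U_2$, then the ranks of $U_1$ and $U_2$ are $A_u+1$ and $A_v+2$. Summing over pairs of labels instead of pairs of ranks gives
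\[
I_n(\varphi,\psi)=\iint_{u<v}k(u,v)\;\BE\bigl[\varphi(A_u/m)\,\psi(A_v/m)\bigr]\,du\,dv .
\]
The variables $A_u/m$ and $A_v/m$ have means $u$ and $v$, variances $u(1-u)/m$ and $v(1-v)/m$, and covariance $u(1-v)/m$. Their third absolute central moments are $O(m^{-3/2})$, uniformly in $u$ and $v$. Apply Taylor's formula, as in Voronovskaya's expansion for Bernstein polynomials. The terms of order at most two are supported in $(0,s)\times(s,1)$, where $k$ factorizes. Writing $\langle\cdot,\cdot\rangle$ for the integral of a product, we obtain
\begin{align*}
I_n(\varphi,\psi)={}&\langle g,\varphi\rangle\langle f,\psi\rangle+\frac1m\,\langle g,u\varphi'\rangle\,\langle f,(1-v)\psi'\rangle\\
&+\frac1{2m}\Bigl[\langle g,u(1-u)\varphi''\rangle\langle f,\psi\rangle+\langle g,\varphi\rangle\langle f,v(1-v)\psi''\rangle\Bigr]+O(m^{-3/2}).
\end{align*}

Now choose $\varphi_0,\psi_0$ with $\langle g,\varphi_0\rangle=\langle f,\psi_0\rangle=1$, and take any $\varphi,\psi$ with $\langle g,\varphi\rangle=\langle f,\psi\rangle=0$. Then $I_n(\varphi_0,\psi_0)\to1$, while $I_n(\varphi,\psi_0)$ and $I_n(\varphi_0,\psi)$ are $O(1/m)$. Multiply \eqref{det} by $m$, and let $n\to\infty$ along a subsequence on which $n\Delta_n\to0$. The result is
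\[
\langle g,u\varphi'\rangle\,\langle f,(1-v)\psi'\rangle=0 .
\]
Since $\varphi$ and $\psi$ can be varied separately, one of these two factors vanishes for all admissible choices of its test function.

Suppose it is the first. Then the functional $\varphi\mapsto\langle g,u\varphi'\rangle$ vanishes on the kernel of $\varphi\mapsto\langle g,\varphi\rangle$, so is a multiple of it. That is to say, $(ug)'=(a+1)g$ in the sense of distributions on $(0,s)$, for some real $a$. Hence $(u^{-a}g)'=0$, and $g(u)=Cu^a$ almost everywhere. Here $C>0$, and $a\ge0$ because $g$ is non-decreasing. By \eqref{mult}, $k(u,v)=g(u)/g(v)=(u/v)^a$ for almost all $u<v<s$, which gives $(\mathrm L_s)$. If the second factor vanishes, the same argument gives $f(v)=C(1-v)^b$, and hence $(\mathrm R_s)$.
\end{proof}

It remains to see how the forms $(\mathrm L)$ and $(\mathrm R)$ can be joined.

\begin{lemma}\label{lem:join}
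Let $\zeta$ be given by \eqref{zeta}, and let $0\le\rho\le1$. Suppose that, almost everywhere, $k(u,v)$ equals $\rho\,e^{\zeta(u)-\zeta(v)}$ if $u<c<v$, and equals $e^{\zeta(u)-\zeta(v)}$ otherwise. For $i<j<l$ put
\[
V:=\Bigl(\frac{U_{i:n}}{U_{j:n}}\Bigr)^a,\qquad V':=\Bigl(\frac{1-U_{l:n}}{1-U_{j:n}}\Bigr)^b .
\]
Then
\begin{equation}\label{cov}
K_n(i,l)-K_n(i,j)K_n(j,l)=-\bigl(K_n(i,j)-\BE V\bigr)\bigl(K_n(j,l)-\BE V'\bigr).
\end{equation}
Moreover $\liminf_nn^r\Delta_n>0$, where
\[
r:=\begin{cases}0&\text{if }\rho<1,\\ 1&\text{if }\rho=1\text{ and }a/c\ne b/(1-c),\\ 2&\text{if }\rho=1\text{ and }a/c=b/(1-c)>0.\end{cases}
\]
\end{lemma}

\begin{proof}
Write $k(U_{i:n},U_{j:n})=V+R$ and $k(U_{j:n},U_{l:n})=V'+R'$. The product of these two variables is $k(U_{i:n},U_{l:n})$ almost surely, so the left side of \eqref{cov} is $\Cov(V+R,V'+R')$. By standard properties of uniform order statistics, $V$ is independent of $(U_{j:n},U_{l:n})$, and $V'$ is independent of $(U_{i:n},U_{j:n})$. So the covariance reduces to $\Cov(R,R')$. But $R=0$ if $U_{j:n}<c$, and $R'=0$ if $U_{j:n}>c$. Thus $RR'=0$ and $\Cov(R,R')=-\BE R\,\BE R'$, which is \eqref{cov}.

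Take $i=\lfloor cn/2\rfloor$, $j=\lfloor cn\rfloor$ and $l=\lfloor(1+c)n/2\rfloor$. Except on an event of exponentially small probability, $U_{i:n}<c<U_{l:n}$, and then
\[
R=\Bigl(\frac{U_{i:n}}c\Bigr)^ah(U_{j:n}-c)\,\ind(U_{j:n}>c),\qquad R'=\Bigl(\frac{1-U_{l:n}}{1-c}\Bigr)^b\,\tilde h(c-U_{j:n})\,\ind(U_{j:n}<c),
\]
where $h$ and $\tilde h$ are the bounded functions
\[
h(x):=\rho\Bigl(1-\frac x{1-c}\Bigr)^b-\Bigl(1+\frac xc\Bigr)^{-a},\qquad\tilde h(x):=\rho\Bigl(1-\frac xc\Bigr)^a-\Bigl(1+\frac x{1-c}\Bigr)^{-b}.
\]
As $x\downarrow0$ we have $h(x)\sim h_rx^r$ and $\tilde h(x)\sim\tilde h_rx^r$. In the three cases the coefficients are
\[
h_0=\tilde h_0=\rho-1,\qquad h_1=-\tilde h_1=\frac ac-\frac b{1-c},\qquad h_2=\tilde h_2=-\frac{a/c}{2c(1-c)},
\]
and they are non-zero. Now $U_{i:n}/c$ and $(1-U_{l:n})/(1-c)$ tend to $1/2$, while $\sqrt n\,(U_{j:n}-c)$ converges, with all moments, to a centered normal variable $Z$ of variance $c(1-c)$. Therefore
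\[
n^{r/2}\,\BE R\to2^{-a}h_r\,\BE[Z^r;Z>0],\qquad n^{r/2}\,\BE R'\to2^{-b}\tilde h_r\,\BE[Z^r;Z>0].
\]
Both limits are non-zero, and $\Delta_n\ge|\BE R\,\BE R'|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:key}]
Let $c_1$ be the supremum of the $s\in(0,1)$ satisfying $(\mathrm L_s)$, with $c_1:=0$ if there are none. Let $c_2$ be the infimum of those satisfying $(\mathrm R_s)$, with $c_2:=1$ if there are none. Then $(\mathrm L_s)$ holds for all $0<s\le c_1$, with one exponent $a$, and $(\mathrm R_s)$ holds for all $c_2\le s<1$, with one exponent $b$.

Suppose first that $c_1<c_2$. By Lemma \ref{lem:dich}, $(\mathrm Z_s)$ holds for every $s\in D\cap(c_1,c_2)$. So $k(u,v)=0$ whenever the interval $(u,v)$ meets $(c_1,c_2)$. If $c_1=0$ and $c_2=1$, this says that $k\equiv0$. Otherwise we obtain a contradiction as follows.

Assume $c_1>0$; the case $c_2<1$ is symmetric. Let $j:=\lfloor c_1n\rfloor$. The three variables $U_{j-1:n},U_{j:n},U_{j+1:n}$ tend to $c_1$. By the central limit theorem, they all lie below $c_1$ with probability tending to $1/2$, and they all lie in $(c_1,c_2)$ with probability tending to $1/2$. On the first event the value of $k$ at each pair of them is close to $1$, and on the second it is $0$. So $K_n(j-1,j)$, $K_n(j,j+1)$ and $K_n(j-1,j+1)$ all tend to $1/2$. Hence $\liminf_n\Delta_n\ge1/4$, contrary to the assumption.

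Suppose next that $c_2\le c_1$. If $c_2=0$ then \eqref{kform} holds with $c=0$, and if $c_1=1$ it holds with $c=1$. Otherwise $c:=c_1$ lies in $(0,1)$ and satisfies both $(\mathrm L_c)$ and $(\mathrm R_c)$. By monotonicity, $k(u',v')$ has a limit $\rho\in[0,1]$ as $u'\uparrow c$ and $v'\downarrow c$. For $u<u'<c<v'<v$ in $D$, \eqref{mult} gives
\[
k(u,v)=k(u,u')\,k(u',v')\,k(v',v).
\]
Passing to the limit shows that $k$ has the form assumed in Lemma \ref{lem:join}. Since $\liminf_nn\Delta_n=0$, the cases $r=0$ and $r=1$ of that lemma are excluded. So $\rho=1$ and $a/c=b/(1-c)=:\tau$, which is \eqref{kform}.
\end{proof}

\section{The classification of exchangeable sequences}\label{sec:class}

\begin{proof}[Proof of Theorem \ref{thm:real}]
The independence asserted in (a) was noted after \eqref{kmodel}. In case (b) the upper bound on $\delta_n$ is Proposition \ref{prp:upper}. The lower bound follows from \eqref{defect}, \eqref{kmodel} and the case $r=2$ of Lemma \ref{lem:join}. So the three cases are mutually exclusive. Assume now that $\liminf_nn\delta_n=0$. We must show that (a) or (b) holds.

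For finite $\lambda$ the function $k_\lambda$ is strictly positive. By \eqref{defect} and Proposition \ref{prp:key} it has the form \eqref{kform}, with parameters $\tau_\lambda$ and $c_\lambda$. If $\tau_\lambda=0$ for some $\lambda$, then $Q$ is almost surely a constant function, and (a) holds with $S\equiv0$. So suppose that $\tau_\lambda>0$ for all $\lambda$.

\emph{The parameter $c_\lambda$ does not depend on $\lambda$.} The function $u\mapsto uw_c(u)$ is constant on $(0,c)$ and strictly increasing on $(c,1)$. So for $0<t<1$ we have $c_\lambda\ge t$ if and only if the ratio $\log k_\lambda(u,v)/\log(u/v)$ is the same for all $u<v<t$. Each of these ratios is real analytic in $\lambda\in(0,\infty)$. The set $\{\lambda:c_\lambda\ge t\}$ is thus the common zero set of a family of analytic functions, so it is either countable or all of $(0,\infty)$. By symmetry the same is true of $\{\lambda:c_\lambda\le t\}$. These two sets cover $(0,\infty)$, so one of them is all of $(0,\infty)$. As $t$ is arbitrary, $c_\lambda$ is a constant $c$.

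Put $\Phi(\lambda):=\tau_\lambda$. The differences $\zeta_c(v)-\zeta_c(u)$ take all positive values. So for every $t>0$ the function $e^{-t\Phi}$ is the Laplace transform of a probability law on $[0,\infty)$. These laws form a continuous convolution semigroup. Hence $\Phi$ is the Laplace exponent of a non-zero subordinator $S$, and the given sequence has the same two-point functions \eqref{kmodel} as the sequence $X_i':=S(\xi_i)$.

\emph{If\/ $0<c<1$, then $S$ is compound Poisson.} Suppose not. Then $\Phi$ is unbounded, and there is $\lambda_n$ with $\Phi(\lambda_n)=n$. By \eqref{Kdef}, we may compute $K_n$ at $\lambda=\lambda_n$ from the sequence $X'$. Lemma \ref{lem:cond} gives
\[
K_n(l,l+1)=\alpha_l\,\BP(B>l)+\alpha_l\beta_l\,\BP(B=l)+\beta_l\,\BP(B<l),
\]
where
\[
\alpha_l:=\frac l{l+cn},\qquad\beta_l:=\frac{n-l}{n-l+(1-c)n}.
\]
Let $j:=\lfloor cn\rfloor$. For $l\in\{j-1,j\}$, both $\alpha_l$ and $\beta_l$ are $\frac12+O(1/n)$, so
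\[
K_n(l,l+1)=\tfrac12-\tfrac14\,\BP(B=l)+O(1/n).
\]
Apply the identity \eqref{cov} to the ranks $j-1,j,j+1$, with $\rho=1$, $a=cn$ and $b=(1-c)n$. Here $\BE V=\alpha_{j-1}$ and $\BE V'=\beta_j$. Therefore
\[
\Delta_n(\lambda_n)\ge\bigl|\tfrac14\BP(B=j-1)+O(1/n)\bigr|\cdot\bigl|\tfrac14\BP(B=j)+O(1/n)\bigr|\sim\frac1{32\pi c(1-c)\,n}
\]
by the local limit theorem for the binomial variable $B$. In view of \eqref{defect}, this contradicts $\liminf_nn\delta_n=0$.

\emph{Identification of the law.} The sequence $X'$ is now known to be of type (a) or (b), so its distance from independence is $O(n^{-2})$. By Lemma \ref{lem:compare}, the inner gaps of $X$ and $X'$ have the same joint law for every $n$. By \eqref{lln}, the increments of $Q$ and of $S\circ\zeta_c$ have the same finite-dimensional distributions on a dense set of times, and hence at all times by right-continuity. Put $Y:=Q(c)$, understood as $Q(0+)$ if $c=0$ and as $Q(1-)$ if $c=1$. These limits are almost surely finite, because the corresponding limits of $S\circ\zeta_c$ are. Then $Q-Y$ has the law of $S\circ\zeta_c$, and $(Y,Q)$ is independent of the $U_i$. So $X_i=Y+(Q-Y)(U_i)$ is a representation of the form \eqref{model}.
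\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:min}]
If $Y$, $S$ and $(\eps_i)$ are independent, then \eqref{renyi} shows that the $n$ gaps are independent, and that
\[
\BE e^{-\lambda G_{i:n}}=\BE e^{-\Phi(\lambda)\eps_1/i}=\frac i{i+\Phi(\lambda)}\qquad(1\le i<n).
\]
Conversely, if the gaps are independent for infinitely many $n$, then case (a) of Theorem \ref{thm:real} holds. A non-zero subordinator tends to $-\infty$ at $-\infty$, and the sequence is bounded below, so we may take $c=0$. Then almost surely $X_{1:n}\to Y$, so $Y\ge m_0$, and for each $u\in(0,1)$
\[
X_{\lceil un\rceil:n}-X_{1:n}\to S(-\log(1-u))\qquad\text{almost surely.}
\]
For infinitely many $n$ the minimum $X_{1:n}$ is independent of the family of these differences. Hence $Y$ is independent of $(S(t),t\ge0)$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Composition structures}

Let $C_n$ be the composition of $n$ which lists the multiplicities of the distinct values among $X_1,\ldots,X_n$, in increasing order of those values. It carries the same information as the indicators $\ind(G_{i:n}>0)$ for $1\le i<n$. The sequence $(C_n)$ is a \emph{composition structure}: deleting a uniformly chosen individual from $C_n$ leaves a composition distributed like $C_{n-1}$. Conversely, Gnedin \cite{Gne} showed that every composition structure is obtained by dropping i.i.d.\ uniform points on $[0,1]$ and grouping those that fall in the same component of a random open set. Moving each point of that set to the left end of its component then gives an exchangeable sequence with the same compositions.

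Write $\mathcal C(\tau,c)$ for the composition structure derived from \eqref{model} when $S$ is a Poisson process of rate $\tau\ge0$. Equivalently, the uniform points are separated by Poisson bars with intensity $\tau w_c(u)\,du$. Thus $\mathcal C(\theta,0)$ is the ordered Ewens structure of Donnelly and Tavar\'e \cite{DT}, which arises from $\GEM(0,\theta)$, and $\mathcal C(\theta,1)$ is its reversal. For $\tau=0$ there is a single part.

\begin{theorem}\label{thm:comp}
Every composition structure falls under exactly one of the following cases.
\begin{itemize}
\item[\upshape(a)] All parts are almost surely equal to $1$, or the structure is $\mathcal C(\tau,c)$ with $\tau\ge0$ and $c\in\{0,1\}$. Then $\delta_n^\circ=0$ for every $n$.
\item[\upshape(b)] The structure is $\mathcal C(\tau,c)$ with $\tau>0$ and $0<c<1$. Then $\delta_n^\circ\asymp n^{-2}$.
\item[\upshape(c)] $\liminf_nn\,\delta_n^\circ>0$.
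\end{itemize}
\end{theorem}

\begin{proof}
The claims about $\delta_n^\circ$ in (a) and (b) follow as in the proof of Theorem \ref{thm:real}, using $\lambda=\infty$ for the lower bound. Suppose that (c) fails, and apply \eqref{defect} and Proposition \ref{prp:key} with $\lambda=\infty$. If $k_\infty\equiv0$, then almost surely there are no ties. Otherwise $k_\infty$ is given by \eqref{kform}, where we may take $c=0$ if $\tau=0$. By \eqref{kmodel} this is also the function $k_\infty$ of the sequence defining $\mathcal C(\tau,c)$, for which $\delta_n^\circ=O(n^{-2})$. By Lemma \ref{lem:compare}, the two composition structures have the same laws.
\end{proof}

\subsection{Random discrete distributions}

\begin{proof}[Proof of Theorem \ref{thm:gem}]
Under \eqref{proper}, each positive integer eventually appears in the sample. So the $j$th part of $C_n$, divided by $n$, tends almost surely to $P_j$. In particular the laws of the $C_n$ determine the law of $\Pbul$, and the limiting frequency $P_1$ of the first part lies strictly between $0$ and $1$.

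Suppose that $\liminf_nn\delta_n^\circ=0$, so that case (a) or (b) of Theorem \ref{thm:comp} holds. The limiting frequency of the first part is $0$ if there are no ties, and it is $1$ if $\tau=0$. It is also $0$ if $\tau>0$ and $c>0$, because the bars then accumulate at $0$. The only remaining possibility is $\mathcal C(\theta,0)$ with $0<\theta<\infty$. Hence $\Pbul$ is $\GEM(0,\theta)$, and \eqref{gem} holds by \cite[Theorem 1.1]{PY}.

For the last assertion, replacing $H_1$ by $(1+H_1)/2$ moves each $\GEM(0,\theta)$ bar $F_j$ to $(1+F_j)/2$. The new bars form a Poisson process on $(\frac12,1)$ with intensity $\theta\,du/(1-u)$. So the sample can be represented as $1+S(\zeta(U_i))$, with $S$ a Poisson process of rate $1$, and with $c=\frac12$, $a=0$, $b=\theta$ in \eqref{zeta}. Proposition \ref{prp:upper} gives $\delta_n^\circ\le\delta_n=O(1/n)$. Since $P_1>\frac12$, this model is not $\GEM(0,\theta')$ for any $\theta'$, so the matching lower bound follows from the first part of the theorem.
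\end{proof}

In this example $\BP(G_{n:n}>0)\le2^{-n}$. So the order $1/n$ remains optimal if the gap below the minimum is included in the definition of $\delta_n$. Corollary \ref{crl:conj} is immediate from Theorem \ref{thm:gem}.

\section{Finitely many sample sizes}\label{sec:finite}

The next proposition shows that Corollary \ref{crl:conj} needs both infinitely many sample sizes and joint independence of unboundedly many gaps. The construction is a variant of classical examples of non-Poisson processes with Poisson counts in intervals, due to Shepp (see \cite{Gol}) and Sz\'asz \cite{Sza}.

\begin{proposition}\label{prp:fake}
For each $\theta>0$ and $m\ge1$ there is a random discrete distribution subject to \eqref{proper}, which is not $\GEM(0,\theta')$ for any $\theta'$, such that any $m$ or fewer order statistics of a sample of any size have the same joint law as under $\GEM(0,\theta)$. In particular, its gaps satisfy \eqref{gem} for all $n\le m$, and are $\lfloor m/2\rfloor$-wise independent for all $n$.
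\end{proposition}

\begin{proof}
Let $N$ be the Poisson process of $\GEM(0,\theta)$ bars. Choose disjoint non-degenerate compact intervals $J_0,\ldots,J_m$ in $(0,1)$. Split each $J_r$ into two intervals $J_r'$ and $J_r''$ of equal intensity, and let $\sigma_r\in\{-1,0,1\}$ be the sign of $N(J_r')-N(J_r'')$. Given $N(J_r)$ and the restriction of $N$ to the complement of $J_r$, the variable $\sigma_r$ has mean zero. So $1+\sigma$, where $\sigma:=\prod_r\sigma_r$, is a probability density with respect to the law of $N$. The new law of bars which it defines satisfies \eqref{proper}, by absolute continuity.

For any $m$ points $u_1,\ldots,u_m$ in $(0,1)$, some $J_r$ contains none of them. The counts $N(0,u_p]$ then depend on the bars in $J_r$ only through $N(J_r)$. Hence $\sigma$ has conditional mean zero given these counts, and their joint law is unchanged. Conditioning on the uniform order statistics gives the claim about $X_{j:n}=1+N(0,U_{j:n}]$.

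The new law is not $\GEM(0,\theta)$, since it gives $\sigma$ the mean $\BE\sigma^2>0$. It is not $\GEM(0,\theta')$ for $\theta'\ne\theta$, since the law of $X_1$ is unchanged.
\end{proof}

Although finitely many sample sizes cannot determine the law of $\Pbul$, two consecutive sizes do force the sampling formula.

\begin{proposition}\label{prp:two}
Let $\Pbul$ satisfy \eqref{proper}, and let $n\ge3$. Suppose that the indicators $\ind(G_{i:m}>0)$, $1\le i\le m$, are independent both for $m=n-1$ and for $m=n$. Then $C_n$ has the same law as in sampling from $\GEM(0,\theta)$, for some $\theta>0$.
\end{proposition}

\begin{proof}
With $X_{0:n}:=1$, put $q_l:=\BP(X_{l:n}=X_{l+1:n})$ for $0\le l<n$. By \eqref{proper}, $0<q_l<1$. Delete the order statistic of rank $J$, where $J$ is uniform on $\{1,\ldots,n\}$ and independent of the sample. For $0\le l\le n-2$ let $I_l$ indicate a tie between ranks $l$ and $l+1$ in the reduced sample.

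Fix $1\le l\le n-2$. Given $J$, the variables $I_0$ and $I_l$ are independent. The conditional mean of $I_0$ is $q_0q_1$ if $J=1$, and $q_0$ otherwise. The conditional mean of $I_l$ is $q_{l+1}$, $q_lq_{l+1}$ or $q_l$, according as $J\le l$, $J=l+1$ or $J>l+1$. Since the reduced sample is a sample of size $n-1$,
\[
0=\Cov(I_0,I_l)=n^{-1}q_0(q_1-1)\,(q_{l+1}-\BE I_l).
\]
Thus $nq_{l+1}=n\,\BE I_l=lq_{l+1}+q_lq_{l+1}+(n-l-1)q_l$, which rearranges to
\[
(n-l-1)\bigl(q_{l+1}^{-1}-1\bigr)=(n-l)\bigl(q_l^{-1}-1\bigr).
\]
Call the common value $\theta$. Then $\BP(G_{i:n}=0)=q_{n-i}=i/(i+\theta)$ for $1\le i<n$, as under \eqref{gem}. By independence, these probabilities determine the law of $C_n$.
\end{proof}

If the hypothesis of Proposition \ref{prp:two} holds for all large $n$, then consistency of the $C_n$ shows that $\theta$ does not depend on $n$. This gives a second, elementary proof of the conjecture of \cite{PY} in its original form.

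\end{document}
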